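# On the correction of entanglement indicators by feedback, with fewer observables than tomography of the reduced state

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entanglement of an unknown pure state depends on phases that no single observable can follow. We ask how many single-copy expectation values determine it exactly, and whether early answers can usefully correct later measurements. For two $d$-level systems, observables fixed in advance must number at least $d^2-1$, so tomography of the reduced state is optimal among them. One round of feedback breaks this barrier: at most $\frac34d^2+2d$ observables give the concurrence of every pure state. No amount of feedback goes below $(d^2-1)/2$, and feedback saves nothing when one party is much larger than the other. For the $N$-tangle of an even number of qubits, fixed schemes need at least $2^N-1$ observables, while the adaptive optimum lies between $2^{N-1}$ and $2^{N-1}+2$.

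## I. Introduction

An experiment returns expectation values, and these are linear in the density matrix. The amount of entanglement is not. To learn this one number, we must therefore put several questions to the system and combine the answers. It is natural to ask how few questions will do, and whether it helps to choose them one after another.

Behrman, Bonde, Steck and Behrman [1] proposed a scheme of the second kind. Their trained two-qubit indicator works well on real amplitudes but oscillates with relative phase. They measure a phase first and use it to correct the indicator. Their simulations support this for pure states with a single phase offset. They leave general states and larger systems open, and they point out that removing all the phases can change the entanglement.

This paper gives corrected indicators that are exact for all pure states. In the bipartite case they need fewer observables than any fixed scheme as soon as both parties have dimension $d\ge5$. We also prove limits on what any correction can achieve. All results are analytic.

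## II. Entanglement

Write a pure state $\psi\in\mathbb C^m\otimes\mathbb C^n$, $2\le m\le n$, as the $m\times n$ matrix $X$ of its amplitudes. The smaller party has reduced state $\rho=XX^\dagger$. The entanglement of formation and the concurrence [2], [3] are

$$E_F=-\operatorname{tr}\rho\log_2\rho,\qquad C=\sqrt{2(1-\operatorname{tr}\rho^2)}.$$

For an even number $N$ of qubits we also consider the square root of the $N$-tangle [4],

$$C_N=|\psi^T\Omega\psi|,\qquad \Omega=\sigma_y^{\otimes N}.$$

The matrix $\Omega$ is real, symmetric and invertible. For two qubits, $C_2=C$.

We use the model of [5]–[7]. Measuring a Hermitian operator $A$ returns the exact value $\langle A\rangle=\langle\psi|A|\psi\rangle$, and the cost is the number of observables measured. A *fixed* protocol chooses them all in advance. Its $k$ observables can equivalently be read from one generalized measurement with $k+1$ outcomes [5]. An *adaptive* protocol may choose each observable as an arbitrary function of earlier answers. A protocol *determines* a quantity if its answers fix that quantity for every pure state.

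Sancho and Huelga [8] showed that one projective measurement cannot determine two-qubit concurrence. They identified reconstruction of $\rho$ as a minimal local strategy, and Salles et al. [9] gave a version using an ancilla. In general that method costs $m^2-1$ observables, the lowest count we know of in earlier work.

Neighboring problems have different answers. For mixed states, fixed observables cannot even decide entanglement without full tomography [6], [10]. For pure states, Yu [7] decides adaptively whether entanglement is present with a number of observables linear in the local dimension, but does not obtain its amount. Joint measurements on two copies give $C$ directly [11]. The number of copies needed to estimate purity to finite accuracy is studied in [12].

Table I collects our results.

**Table I. Number of observables that determine the entanglement of every pure state.**

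| Quantity | Fixed | Adaptive, necessary | Adaptive, sufficient |
|---|---|---|---|
| $C$, $d\times d$ | exactly $d^2-1$ | $(d^2-1)/2$ | $\frac34d^2+2d$ |
| $C$, $m\times n$ | exactly $m^2-1$ | $\frac{m(mn+1)}{m+n}-1$ | $\frac{m^2}2+\frac{n^2}4+2m$ |
| $C$ or $E_F$, with $m=2$ or $n\ge m+\frac{m^2}2-1$ | exactly $m^2-1$ | $m^2-1$ | $m^2-1$ |
| $C_N$ | at least $2^N-1$ | $2^{N-1}$ | $2^{N-1}+2$ |

Throughout, $\langle U,V\rangle=\operatorname{tr}U^\dagger V$ and $\|\cdot\|$ is the associated norm. For an operator $B$ on the joint system, $BX$ is its action on the state. An $m\times m$ matrix $H$ is identified with $H\otimes I$, so $HX$ is the ordinary matrix product.

## III. Fixed indicators

Let $S$ be a real vector space of Hermitian operators containing $I$, and let $S_{\mathbb C}$ be its complex span. For a real function $E$ write $\nabla E=\partial E/\partial\bar\psi$, so that $dE(V)=2\operatorname{Re}\langle V,\nabla E\rangle$.

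Suppose the real dimension of $S\psi$ is constant near $\psi$. By the constant rank theorem, the nearby vectors with the same values $\langle B\rangle$, $B\in S$, form a manifold. Its tangent space is

$$\{V:\operatorname{Re}\langle V,B\psi\rangle=0\text{ for all }B\in S\}.\tag{1}$$

If $E$ is constant on this manifold, then

$$\nabla E(\psi)\in S\psi.\tag{2}$$

The next lemma strengthens (2) by treating $\psi$ and $\bar\psi$ as independent. This is the standard polarization principle of several complex variables [13].

**Lemma 1.** *Let $E$ be real analytic on a nonempty open set of vectors, and determined there by the values $\langle B\rangle$, $B\in S$. Write locally $\nabla E(\psi)=g(\psi,\bar\psi)$ with $g$ holomorphic. Then the set contains a $\psi$ such that $g(\psi,\eta)\in S_{\mathbb C}\psi$ for all $\eta$ near $\bar\psi$.*

*Proof.* Shrink the set so that $\dim_{\mathbb R}S\psi$ and $r=\dim_{\mathbb C}S_{\mathbb C}\psi$ are constant, and so that $B_1\psi,\dots,B_r\psi$ is a basis of $S_{\mathbb C}\psi$ for fixed $B_i\in S$. The function

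$$B_1x\wedge\dots\wedge B_rx\wedge g(x,\eta)$$

is holomorphic in $(x,\eta)$. By (2) it vanishes when $\eta=\bar x$. All its Taylor coefficients at such a point therefore vanish, so it is zero nearby. ∎

For a fixed protocol with $k$ observables, we take $S$ to be their span together with $I$. Then $k+1\ge\dim_{\mathbb C} S_{\mathbb C}\psi$.

### A. Two parties

**Theorem 1.** *Let $E=f(\rho)$, where $f$ is unitarily invariant, and is real analytic and nonconstant on some connected open set of positive definite density matrices. The least number of fixed observables that determine $E$ is $m^2-1$.*

This covers $C$, $E_F$, the Rényi entropies of positive order and the negativity.

*Proof.* Tomography of $\rho$ gives the upper bound.

For the lower bound, extend $f$ by $f(\rho)=f(\rho/\operatorname{tr}\rho)$, and define the Hermitian matrix $G(\rho)$ by $df=\operatorname{tr}(G\,d\rho)$. Scale invariance gives $\operatorname{tr}G\rho=0$. Thus $G$ is not a multiple of $I$ wherever it is nonzero. Work on an open set of $X$ where $f$ is analytic and $G\ne0$. There $\nabla E=G(XX^\dagger)X$.

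Extend $G$ holomorphically. Lemma 1 gives an $X$ of rank $m$ such that $G(XY)X\in S_{\mathbb C}X$ for all $Y$ near $X^\dagger$. The products $XY$ fill a neighborhood of $\rho$ in the space of all complex $m\times m$ matrices.

The identity $G(M\rho M^{-1})=MG(\rho)M^{-1}$ holds for unitary $M$ near $I$. Both sides are holomorphic in $M$, so it holds for all $M$ near $I$. Hence the subspace

$$\mathcal U=\{H:HX\in S_{\mathbb C}X\}$$

contains $MG(\rho)M^{-1}$ for $M$ near $I$, and by analyticity for every invertible $M$. It also contains $I$.

Conjugation acts irreducibly on traceless matrices, and $G(\rho)$ is not scalar. So $\mathcal U$ contains every $m\times m$ matrix. Since $H\mapsto HX$ is injective, $k+1\ge m^2$. ∎

### B. Many qubits

**Theorem 2.** *A fixed protocol that determines $C_N$ uses at least $2^N-1$ observables.*

*Proof.* Take $E=|\psi^T\Omega\psi|^2$ on the set where it is nonzero. Then $g(\psi,\eta)=2(\psi^T\Omega\psi)\,\Omega\eta$. As $\eta$ ranges over an open set, these vectors span $\mathbb C^{2^N}$. Lemma 1 gives $k+1\ge2^N$. ∎

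## IV. Correction by feedback

### A. Corrected entanglement indicator

Suppose a quantity has the form $\langle P\rangle^2-\langle Q\rangle^2$. After measuring $y=\langle P-Q\rangle$, we can obtain it as the expectation value of $y(P+Q)$. Any number of such second measurements can be added into one observable. So a positive square and a negative square together cost only one first-round measurement.

The purity $\operatorname{tr}\rho^2$ is ordinarily a sum of $m^2$ positive squares. For pure states, however, expectation values satisfy quadratic identities (see, e.g., [14]). We use one that reverses the sign of a chosen number of these squares.

Fix $1\le j\le m$. Let $\Pi$ project onto the first $j$ basis vectors of the first party. Divide the basis of the second party into groups of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. Let $Z$ equal $+1$ on the first group and $-1$ on the second.

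Choose an orthonormal basis $H_1,\dots,H_{m^2}$ of Hermitian $m\times m$ matrices whose first $j^2$ members are supported on the range of $\Pi$. Choose also an orthonormal basis $\{K_l\}$ of the Hermitian operators commuting with $Z$. It has $\lceil n^2/2\rceil$ members. Form two lists:

$$\{P_i\}=\{H_a\otimes I:a>j^2\}\cup\{\sqrt2\,\Pi\otimes K_l\},\qquad \{Q_i\}=\{H_a\otimes Z:a\le j^2\}.$$

Pad the shorter list with zeros, so that both have length

$$\nu=\max\{m^2-j^2+\lceil n^2/2\rceil,\ j^2\}.$$

**Theorem 3.** *Measure the $\nu$ fixed observables $P_i-Q_i$, with results $y_i$. Then measure the single corrected indicator*

$$W(y)=2I-2\sum_{i=1}^{\nu}y_i(P_i+Q_i).\tag{3}$$

*For every pure state, $\langle W(y)\rangle=C^2$. If $n\le\sqrt2\,m$, a suitable $j$ gives*

$$\nu+1\le\frac{m^2}2+\frac{n^2}4+2m.$$

*For $m=n=d\ge5$, a suitable $j$ gives $\nu+1<d^2-1$.*

*Proof.* Let $X_1$ and $X_2$ be the parts of the first $j$ rows of $X$ in the two groups of columns. The upper left $j\times j$ block of $\rho$ is $X_1X_1^\dagger+X_2X_2^\dagger$. The parallelogram law and the identity $\|X_sX_s^\dagger\|=\|X_s^\dagger X_s\|$ give

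$$\|X_1X_1^\dagger+X_2X_2^\dagger\|^2=2\|X_1^\dagger X_1\|^2+2\|X_2^\dagger X_2\|^2-\|X_1X_1^\dagger-X_2X_2^\dagger\|^2.\tag{4}$$

The numbers $\langle\Pi\otimes K_l\rangle$ are orthonormal coordinates of $X_1^\dagger X_1\oplus X_2^\dagger X_2$. The numbers $\langle H_a\otimes Z\rangle$, $a\le j^2$, are orthonormal coordinates of $X_1X_1^\dagger-X_2X_2^\dagger$. The numbers $\langle H_a\otimes I\rangle$, $a>j^2$, are orthonormal coordinates of the rest of $\rho$. Therefore

$$\operatorname{tr}\rho^2=\sum_i\big(\langle P_i\rangle^2-\langle Q_i\rangle^2\big)=\sum_iy_i\langle P_i+Q_i\rangle,$$

which proves $\langle W(y)\rangle=C^2$.

For the count, put $\theta=(m^2+\lceil n^2/2\rceil)/2$ and $j=\lfloor\sqrt\theta\rfloor$. The assumption on $n$ gives $\theta\le m^2$, so $j\le m$, and $\nu=2\theta-j^2$. If $j=m$, then $\nu=\theta$. Otherwise $\nu<\theta+2j+1\le\theta+2m-1$. Since $2\theta$ is an integer, in both cases $\nu+1\le\theta+2m-\frac12$. Now use $\theta\le m^2/2+n^2/4+\frac14$.

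For the last claim take $j=d-1$. Then $j^2+1<d^2-1$. The other requirement, $2d+\lceil d^2/2\rceil<d^2-1$, holds for $d\ge5$. ∎

When $n>\sqrt2\,m$, tomography of $\rho$ already meets the displayed bound.

**Table II. Observables for the concurrence of a $d\times d$ pure state.**

| $d$ | $j$ | Corrected indicator | Best fixed scheme |
|---|---|---|---|
| 5 | 4 | 23 | 24 |
| 8 | 7 | 50 | 63 |
| 16 | 14 | 197 | 255 |
| 32 | 28 | 785 | 1023 |

The correction (3) involves no division or inversion, and it has no exceptional states. It is also affine in $y$. If the $y_i$ are replaced by unbiased estimates from separate copies, the final measurement is still an unbiased estimate of $C^2$.

### B. Phase correction

For $C_N$, the correction can be made from populations and cosines of phase offsets, much as envisaged in [1]. Only about half of the amplitudes need to be probed, and the signs of their phases are never needed. Interference with one reference amplitude is familiar from pure-state tomography [15].

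**Theorem 4.** *There is an adaptive protocol that determines $C_N$ with at most $2^{N-1}+2$ observables.*

*Proof.* List the bit strings beginning with $0$ as $x_1,\dots,x_M$, where $M=2^{N-1}$. Let $\tilde x$ be the bitwise complement of $x$, and let $|x|$ be its number of ones. Put

$$u_a=\langle x_a|\psi\rangle,\qquad v_a=(-1)^{|x_a|}\langle\tilde x_a|\psi\rangle.$$

Since $\Omega|x\rangle=i^N(-1)^{|x|}|\tilde x\rangle$ and $N$ is even, $C_N=2|\sum_au_av_a|$.

Measure $|u_1|^2,|u_2|^2,\dots$ until a nonzero value $w=|u_b|^2$ appears. If there is none, $C_N=0$. Otherwise, for each $a>b$ measure

$$c_a=\tfrac12\big\langle\,|x_a\rangle\langle x_b|+|x_b\rangle\langle x_a|\,\big\rangle=\operatorname{Re}(u_a\bar u_b),$$

and set $c_b=w$. This uses $M$ observables in all. From the data form the operator

$$R=\sum_{a\ge b}(-1)^{|x_a|}\Big(\frac{2c_a}{w}|x_b\rangle-|x_a\rangle\Big)\langle\tilde x_a|.$$

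Multiplying $2c_a=u_a\bar u_b+\bar u_au_b$ by $\bar u_b/w$ gives

$$\frac{2c_a}{w}\bar u_b-\bar u_a=\frac{\bar u_b^2}{w}\,u_a.$$

Since $u_a=0$ for $a<b$, it follows that $\langle R\rangle=(\bar u_b^2/w)\sum_au_av_a$. The prefactor has modulus one, so $C_N=2|\langle R\rangle|$. The real and imaginary parts of $\langle R\rangle$ cost two more observables. ∎

As an example, take the state $\frac12(|00\rangle+e^{i\xi}|01\rangle+e^{i\vartheta}|10\rangle+e^{i\phi}|11\rangle)$, which [1] raises as an obstacle to phase correction. We measure $w=\frac14$ and $c_2=\frac14\cos\xi$. Then $\langle R\rangle=\frac14(e^{i\phi}-e^{i(\xi+\vartheta)})$, which gives the correct value $C=|\sin\frac{\phi-\xi-\vartheta}2|$.

## V. Limits of correction

### A. Two qubits

A protocol consisting of one phase measurement and one corrected indicator cannot work for all two-qubit pure states, however it is trained.

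**Theorem 5.** *Every adaptive protocol with two observables gives identical answers on some product state and some maximally entangled state of two qubits.*

*Proof.* Let $A_1$ be the first observable, and let $A_2$ be the one chosen after the answer $\frac14\operatorname{tr}A_1$. Put $A_s^0=A_s-\frac14(\operatorname{tr}A_s)I$ and $M=A_1^0+iA_2^0$. It suffices to find a state of each kind with $\langle M\rangle=0$.

For the product state we follow [16]. The numerical range of a traceless matrix is convex and so contains $0$. Apply this to the partial trace of $M$ over the second qubit, obtaining a unit vector $a$ for which the one-qubit operator $\langle a|M|a\rangle$ is traceless. Apply it again to that operator, obtaining $b$. The state $a\otimes b$ works.

In the magic basis, every real unit vector is maximally entangled [17]. On real vectors, $A_1^0$ and $A_2^0$ define traceless quadratic forms on $\mathbb R^4$. Brickman's theorem [18] states that the joint range of two real quadratic forms on the unit sphere of $\mathbb R^s$, $s\ge3$, is convex. The average over the four basis vectors is $(0,0)$, so this point is attained. ∎

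Two observables thus leave a worst-case error of at least $\frac12$ in $C$ or $E_F$. By restriction to a subspace, three observables are optimal for every $2\times n$ system.

### B. States that a protocol cannot separate

The remaining bounds rest on the following lemma, which needs no regularity of the protocol.

**Lemma 2.** *Given an adaptive protocol with at most $k$ observables and a nonempty open set of unit vectors, there are a real space $S\ni I$ of Hermitian operators, of dimension $\kappa\le k+1$, and a nonempty manifold $L$ in that set with these properties:*

1. *All states in $L$ give the same answers.*
2. *At each $\psi\in L$, the map $B\mapsto B\psi$ is injective on $S$, and the tangent space of $L$ is (1).*

*Proof.* Start with $S=\mathbb RI$ and a connected open piece $L$ of the sphere. The answers so far are constant on $L$, so the next observable $A$ is the same throughout $L$.

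If $\langle A\rangle$ is constant on $L$, change nothing. Otherwise its differential along $L$ is nonzero at some point, which means that $A\psi\notin S\psi$ there. Replace $L$ by a small connected piece of the level set through that point, and add $A$ to $S$. Repeat until the protocol stops. ∎

If the protocol determines a smooth function $E$, then $E$ is constant on $L$. By (2) there is a unique smooth function $A:L\to S$ with

$$A(\psi)\,\psi=\nabla E(\psi).\tag{5}$$

We differentiate (5) along complex tangent directions, a standard device in the geometry of real submanifolds of complex space [13]. Put $T=(S_{\mathbb C}\psi)^\perp$. For $V\in T$, both $V$ and $iV$ are tangent to $L$. Writing $u'_V$ for a directional derivative, define

$$\partial_Vu=\tfrac12(u'_V-iu'_{iV}),\qquad\bar\partial_Vu=\tfrac12(u'_V+iu'_{iV}).$$

Then $\partial_V\psi=V$ and $\bar\partial_V\psi=0$. The operator $D_V=\bar\partial_VA$ belongs to $S_{\mathbb C}$ and is antilinear in $V$. Also $\partial_VA=D_V^\dagger$.

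### C. Many qubits

**Theorem 6.** *An adaptive protocol that determines $C_N$ needs at least $2^{N-1}$ observables.*

*Proof.* Apply Lemma 2 to the set where $q=\psi^T\Omega\psi\ne0$, and take $E=|q|^2$. Equation (5) reads $A\psi=2q\,\Omega\bar\psi$. Applying $\bar\partial_V$ gives $D_V\psi=2q\,\Omega\bar V$.

Every $U\in T$ is orthogonal to both $A\psi$ and $D_V\psi$. Hence

$$U^T\Omega\psi=0,\qquad U^T\Omega V=0\qquad(U,V\in T).$$

So $T$ is an isotropic subspace of the $\Omega$-orthogonal complement of $\psi$. That complement has dimension $2^N-1$ and is nondegenerate, because $q\ne0$. An isotropic subspace has at most half its dimension, so $\dim T\le2^{N-1}-1$. Since $\dim T\ge2^N-\kappa$, we get $k+1\ge\kappa\ge2^{N-1}+1$. ∎

### D. Two parties

**Theorem 7.** *Let the entanglement measure be a strictly monotone function of $f(\rho)=\operatorname{tr}\varphi(\rho)$, where $\varphi$ is smooth on $(0,\infty)$ and $\varphi''$ never vanishes. If an adaptive protocol determines it with $k$ observables, then*

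$$k+1\ge\frac{m(mn+1)}{m+n}.$$

*If $n\ge m+m^2/2-1$, then $k\ge m^2-1$.*

Both $C$ and $E_F$ satisfy the hypothesis.

*Proof.* Apply Lemma 2 to the states of rank $m$, and take $E=f(XX^\dagger)$. Put $G=\varphi'(\rho)$, and let $\mathcal H$ be the derivative of $G$ with respect to $\rho$, extended complex linearly. In an eigenbasis of $\rho$, the map $\mathcal H$ multiplies matrix entries by divided differences of $\varphi'$. These all have the same strict sign. Thus $\operatorname{tr}(\mathcal H(K)K)$ is a definite form on Hermitian matrices.

Equation (5) reads $AX=GX$. Define the Hermitian operator $h=A-G\otimes I$. For $V\in T$ we have $\bar\partial_V\rho=XV^\dagger$ and $\partial_V\rho=VX^\dagger$. Differentiating (5) gives

$$D_VX=\mathcal H(XV^\dagger)X,\qquad hV=\mathcal H(VX^\dagger)X-D_V^\dagger X.\tag{6}$$

*Step 1: a large space of directions that do not move $\rho$.* Let $\mathcal N=\{XV^\dagger:V\in T\}$. Its members are traceless, because $I\in S$. Pairing the first equation in (6) with $U\in T$ gives

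$$\operatorname{tr}\big(\mathcal H(XV^\dagger)\,XU^\dagger\big)=0.$$

So $\mathcal N$ is isotropic for a nondegenerate bilinear form on the traceless matrices. Consequently $\dim\mathcal N\le(m^2-1)/2$.

Put $p=n-m$ and define

$$\mathcal V=\{V:VX^\dagger=0\}\cong\mathbb C^m\otimes\mathbb C^p,\qquad T_1=\{V\in T\cap\mathcal V:hV=0\}.$$

With $r=\dim S_{\mathbb C}X$, the space $T\cap\mathcal V$ has dimension $mn-r-\dim\mathcal N$.

By (6), the map $V\mapsto D_V$ sends $T\cap\mathcal V$ into $\{D\in S_{\mathbb C}:DX=0\}$, which has dimension $\kappa-r$. Again by (6), the kernel of this map lies in $T_1$. Hence $\dim T_1\ge mn-\kappa-\dim\mathcal N$. The codimension $\sigma$ of $T_1$ in $\mathcal V$ therefore satisfies

$$0\le\sigma\le\kappa-\frac{m^2+1}2.\tag{7}$$

*Step 2: on $T_1$, the space $S$ reproduces every observable of the first party.* We claim that for each Hermitian $H$ there is a $B\in S$ with

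$$\langle U,(B-H\otimes I)V\rangle=0\qquad(U,V\in T_1).\tag{8}$$

Let $\mathcal T=\{\rho'_W:W\text{ tangent to }L\}$. Shrink $L$ so that $T_1$ and $\mathcal T$ have constant dimension. They are the kernel and the image of smoothly varying linear maps, so they then vary smoothly. We prove (8) in two cases.

First let $H=\mathcal H(K)$ with $K=\rho'_W\in\mathcal T$. Extend $V$ to a smooth section of $T_1$, and differentiate $hV=0$ along $W$:

$$(A'_W-H\otimes I)V+hV'_W=0.$$

Pair this with $U\in T_1$. The last term drops out, since $h$ is Hermitian and $hU=0$. This proves (8) with $B=A'_W$.

Next let $H\in\mathcal T^\perp$, the complement being taken among Hermitian matrices. Extend $H$ to a smooth section of $\mathcal T^\perp$. For every tangent vector $W$,

$$2\operatorname{Re}\langle W,HX\rangle=\operatorname{tr}(H\rho'_W)=0.$$

By (1), $HX=BX$ for a unique smooth $B:L\to S$. Differentiating along $V\in T_1$ gives

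$$(B-H\otimes I)V=H'_VX-B'_VX.$$

Pair this with $U\in T_1$. The first term on the right gives $\operatorname{tr}(H'_VXU^\dagger)=0$, since $U\in\mathcal V$. The second gives zero, since $U\in T$. This proves (8) again.

By definiteness, $\mathcal H$ is injective and $\mathcal H(\mathcal T)\cap\mathcal T^\perp=0$. Counting dimensions, these two spaces together span all Hermitian matrices. The claim follows.

*Step 3: counting.* Let $\mathcal Z$ be the space of Hermitian $H$ for which $H\otimes I$ compresses to zero on $T_1$, and put $t=\dim\mathcal Z$. By (8), the compressions of $S$ to $T_1$ include a space of dimension $m^2-t$. Thus

$$\kappa\ge m^2-t.\tag{9}$$

Work within $\mathcal V=\mathbb C^m\otimes\mathbb C^p$, and let $\Lambda$ be the rank-$\sigma$ projector onto the complement of $T_1$. For $H\in\mathcal Z$, the operator $\tilde H=H\otimes I_p$ has zero block on $T_1$. So

$$p\operatorname{tr}H^2=\|\tilde H\|^2\le2\|\Lambda\tilde H\|^2=2\operatorname{tr}\big(\Lambda(H^2\otimes I_p)\big).$$

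Sum this over an orthonormal basis of $\mathcal Z$. The squares of a full orthonormal Hermitian basis add to $mI$, so the squares in this sum add to at most $mI$. We obtain $pt\le2m\sigma$. With (7) and (9),

$$p(m^2-\kappa)\le2m\kappa-m(m^2+1).$$

This rearranges to $\kappa\ge m(mn+1)/(m+n)$, the first assertion.

Finally, suppose $\kappa\le m^2-1$. By (9), $\mathcal Z$ contains some $H\ne0$. An eigenspace of $H\otimes I_p$ with nonzero eigenvalue has dimension at least $p$. It meets $T_1$ only in zero, because the quadratic form of $H\otimes I_p$ vanishes on $T_1$. Hence $p\le\sigma\le(m^2-3)/2$ by (7). This is impossible when $n\ge m+m^2/2-1$. ∎

## VI. Discussion and further work

Correcting an indicator by earlier measurements, as proposed in [1], can be made exact for every pure state, and it is strictly more economical than any fixed scheme in large enough balanced systems. For the concurrence of two equal parties, one correction saves asymptotically a quarter of the observables. For the $N$-tangle, feedback saves asymptotically at least half, and our protocol is within two observables of optimal.

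The gain depends on the shape of the system. It is a constant fraction when $n/m$ stays below a constant smaller than $\sqrt2$. The fraction saved must tend to zero as $n/m$ grows, and the saving disappears entirely once $n\ge m+m^2/2-1$.

Two gaps remain. For the concurrence of a $d\times d$ system, we have placed the leading constant between $\frac12$ and $\frac34$ but have not determined it. For $E_F$ with $d\ge3$, we have the same lower bound but no protocol below $d^2-1$. The identity (4) is quadratic in the expectation values, and we do not know an analogue for the entropy.

Our counts concern exact expectation values, and they imply no saving in the number of copies at finite accuracy. Both corrections also rely on the state being pure. Their statistical cost, and their behavior on slightly mixed states, are left for further work.
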